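\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\rl{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Log-concavity of the Mittag-Leffler distribution]{An elementary proof of the log-concavity criterion for the Mittag-Leffler distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and Simon showed that the Mittag-Leffler distribution of index $\a$ has a log-concave density exactly when $\a\le\a_*=0.771667\ldots$ We give a short proof of this theorem, based on a two-term recurrence of Stirling type. It needs neither the bell-shape of stable densities, nor the Yamazato property, nor any infinite Beta product. The same recurrence gives in a few lines the unimodality of the Wright function $\phi(-\a,b,-x)$ on the half-line for $b\ge0$, and its log-concavity for $b\ge\a$.
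\end{abstract}

\maketitle

\section{Introduction}

For $\a\in(0,1)$ and $b\in\rl$, consider the Wright function
\begin{equation}\label{Wright}
W_b(x)\;=\;\phi(-\a,b,-x)\;=\;\sum_{j\ge0}\frac{(-x)^j}{j!\,\Ga(b-\a j)}\cdot
\end{equation}
The series is entire, and termwise differentiation gives $W_b'=-W_{b-\a}$. It has been known since Pollard \cite{Pol} that
$$f\;=\;W_{1-\a}$$
is a probability density on $\rl^+=[0,\infty)$, whose Laplace transform is the Mittag-Leffler function $E_\a(-t)$. The corresponding law is called the Mittag-Leffler distribution. The aim of this note is to give a simple proof of the theorem of Ferreira and Simon \cite{FS} which determines when $f$ is log-concave.

A non-negative function on $\rl^+$, or a non-negative sequence indexed by $\ZZ$, is said to be log-concave if the set where it is positive is an interval, possibly empty, on which its logarithm is concave. We write $h_+=\max(h,0)$ and $h_-=\max(-h,0)$. Our starting point is the following statement.

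\begin{TheoA}
{\em (a)} If $b\ge\a$, then $W_b$ is non-negative and log-concave on $\rl^+$.

{\em (b)} If $1/2<\a\le31/40$, then $(f')_+$ and $(f')_-$ are log-concave on $\rl^+$.
\end{TheoA}

Part (a) is Theorem D (b) (ii) in \cite{FS}, where it is obtained after the criterion for $f$ and with additional tools from total positivity. Here both parts come from one induction on the rows of a triangular array converging to $W_b$. The number $31/40$ is just a convenient bound, slightly above the critical index. Once Theorem A is known, a single integration shows that the log-concavity of $f$ is decided at the origin. This gives the main result, which is Theorem B in \cite{FS}.

\begin{TheoB}[Ferreira and Simon]
The function
$$\rho(\a)\;=\;\frac{1}{\Ga(1-2\a)^2}\,-\,\frac{1}{\Ga(1-\a)\,\Ga(1-3\a)}$$
has exactly one zero $\a_*$ in $(0,1)$, and $f$ is log-concave on $\rl^+$ if and only if $\a\le\a_*$.
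\end{TheoB}

Numerically $\a_*=0.771667\ldots$, but we will not rely on this value. The endpoints need no discussion, since $\a=0$ gives the density $e^{-x}$ and $\a=1$ gives a point mass.

For $\a\le1/2$, the proof of sufficiency in \cite{FS} applies the Pr\'ekopa--Leindler theorem to an infinite product of Beta random variables. For $\a>1/2$, it uses two substantial theorems on stable densities: Kwa\'snicki's bell-shape theorem \cite{Kwa}, and the log-concavity on one side of the mode from Sato and Yamazato \cite{SY}. It then follows the zeroes of up to four derivatives of $f$ in three ranges of $\a$. We are not aware of another proof. In the argument below, the only facts about $f$ taken for granted are the series \eqref{Wright} and its integrability on $\rl^+$.

The ingredients of our method have several antecedents. Row-by-row induction for the log-concavity of non-negative triangular arrays goes back at least to Kurtz \cite{Kur}. The closest work is that of Gu\'erin, Laulin, Raschel and Simon \cite{GLRS}, who used such inductions to show that the limit law of the superdiffusive elephant random walk is unimodal, and log-concave in a certain range of the parameter. For the same walk, Pemmasani \cite{Pem} has controlled the sign changes of the first and second differences of the discrete law and passed them to the limit. In our problem, induction on the approximations of $f$ itself breaks down at $\a=\a_*$, as explained in Remark \ref{Why}. We reach the sharp constant by running the induction on the signed array which approximates $f'$.

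Theorems A and B are proved in Sections 2 and 3. The last section recovers some other results of \cite{FS}, and is not needed for these proofs.

\section{Proof of Theorem A}

Fix $b\in\rl$. Define sequences $u_n=(u_n(k))_{k\in\ZZ}$ by $u_0=\mathbf 1_{\{0\}}$ and
\begin{equation}\label{Rec}
u_{n+1}(k)\;=\;(n+b-\a k)\,u_n(k)\,+\,\a k\,u_n(k-1).
\end{equation}
The row $u_n$ vanishes outside $\{0,\ldots,n\}$, and an immediate induction gives its last two entries:
\begin{equation}\label{Last}
u_n(n)\,=\,\a^n\,n!,\qquad u_n(n-1)\,=\,\tfrac12\,\a^{n-1}\,n!\,\bigl(2b+(1-\a)(n-1)\bigr),\qquad n\ge1.
\end{equation}
We need two lemmas, whose proofs are given at the end of the section. The first one links the array to the Wright function.

\begin{Lemm}\label{Limit}
If $x>0$ and $k_n$ are integers such that $k_n/n^\a\to x$, then
$$\frac{u_n(k_n)}{n^b\,\Ga(n)}\;\longrightarrow\;W_b(x)\qquad\mbox{as $n\to\infty$.}$$
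\end{Lemm}

The second one is the induction step. The sequences in its statement may change sign.

\begin{Lemm}\label{Step}
Let $u$ be a real sequence vanishing outside $\{0,\ldots,n\}$, let $c\ge\a n$, and set
$$v(k)\;=\;(c-\a k)\,u(k)\,+\,\a k\,u(k-1).$$
If $u(n-1)$ and $u(n)$ are both positive, assume moreover that $c\ge\a(n+1)$. Then $v_+$ is log-concave whenever $u_+$ is.
\end{Lemm}

Suppose that $(u_n)_+$ is log-concave for all large $n$. Given $x,y>0$, apply Lemma \ref{Limit} to the integers $2\lfloor xn^\a/2\rfloor$ and $2\lfloor yn^\a/2\rfloor$ and to their average. This shows that $h=(W_b)_+$ satisfies $h(x)h(y)\le h((x+y)/2)^2$, so that $h$ is log-concave on $\rl^+$ by continuity. The same holds for negative parts. It is therefore enough to study the rows.

\medskip

\noindent{\bf Part (a).} If $b\ge\a$, then $c=n+b\ge\a(n+1)$ for every $n\ge0$. By \eqref{Rec} and Lemma \ref{Step}, all rows are non-negative and log-concave, and hence so is $W_b$.

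\medskip

\noindent{\bf Part (b).} Take $b=1-2\a$, so that $W_b=-f'$. With $c=n+b$, the second formula in \eqref{Last} becomes
$$u_n(n-1)\;=\;\tfrac12\,\a^{n-1}\,n!\,\bigl(c-\a(n+1)\bigr).$$
The additional assumption of Lemma \ref{Step} is thus always satisfied by $u_n$. It is void for $-u_n$, whose last entry is negative. The condition $c\ge\a n$ reads $\a\le(n+1)/(n+2)$, and remains true when $n$ increases. So we only have to find one $n$ satisfying this condition for which $(u_n)_+$ and $(u_n)_-$ are log-concave.

If $\a\le3/4$, we take $n=2$. Since $u_2(0)=(1-2\a)(2-2\a)<0<u_2(2)$, both parts of $u_2$ are supported by at most two consecutive integers, and there is nothing to check.

If $3/4<\a\le31/40$, we take $n=3$. The entries $u_3(0),\ldots,u_3(3)$ are
$$-2(1-\a)(2\a-1)(3-2\a),\qquad-\a(1-\a)(19\a-11),\qquad-6\a^2(3\a-2),\qquad6\a^3.$$
The first three are negative, so the only inequality required is $u_3(1)^2\ge u_3(0)u_3(2)$, that is
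$$P(\a)\;=\;(1-\a)(19\a-11)^2\,-\,12\,(2\a-1)(3-2\a)(3\a-2)\;\ge\;0.$$
This holds because $P(3/4)=25/64$, $P(31/40)=753/64000$, and $P''(\a)=790-1302\a$ is negative in between.
\qed

\medskip

\noindent{\bf Proof of Lemma \ref{Limit}.} With the notation $(z)_n=z(z+1)\cdots(z+n-1)$, we have
\begin{equation}\label{Newton}
u_n(k)\;=\;\sum_{j=0}^k(-1)^j\binom kj\,(b-\a j)_n,\qquad k\ge0.
\end{equation}
Indeed, this is true for $n=0$, and the right-hand side satisfies \eqref{Rec} since $k\binom{k-1}{j}=(k-j)\binom kj$. Set $z_j=b-\a j$. For $n$ large we have $|z_j|\le n/2$ for all $j\le k_n$, and
$$\frac{u_n(k_n)}{n^b\,\Ga(n)}\;=\;\sum_{j=0}^{k_n}\;\frac{(-1)^j}{\Ga(z_j)}\;\left[\frac{1}{n^{\a j}}\binom{k_n}{j}\right]\left[\frac{\Ga(n+z_j)}{n^{z_j}\,\Ga(n)}\right].$$
For fixed $j$, the two brackets tend to $x^j/j!$ and to $1$ respectively. For $n$ large and all $j\le k_n$, the first one is at most $(2x)^j/j!$ and the second one is at most $e^{|z_j|}$. The latter bound follows from the mean value theorem, because $|(\log\Ga)'-\log n|\le\log2+o(1)$ on $[n/2,3n/2]$. Since the series \eqref{Wright} converges absolutely at $2e^\a x$, we can conclude by dominated convergence.
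\qed

\medskip

\noindent{\bf Proof of Lemma \ref{Step}.} Since $c\ge\a n$, every non-zero entry of $u$ appears in $v$ with non-negative coefficients. In particular $v_+=0$ if $u_+=0$. Otherwise, write $\{u>0\}=\{p,\ldots,q\}$. Then $v(k)>0$ for $p<k\le q$, whereas $v(k)\le0$ for $k<p$ and for $k>q+1$. Hence $\{v>0\}$ is an interval.

Suppose that this interval contains $k-1$ and $k+1$. Then $p<k\le q$, so that $u(k-1)$ and $u(k)$ are positive. Set
$$r\,=\,u(k)/u(k-1)\qquad\mbox{and}\qquad\delta\,=\,\a\,(u(k)-u(k-1)).$$
The log-concavity of $u_+$ gives $u(k+1)\le r\,u(k)$ and $u(k-2)\le u(k-1)/r$. Moreover $\a(k-1)\ge0$ and $c-\a(k+1)\ge0$, the latter by the additional assumption if $k=n$. Therefore
\begin{align*}
r^{-1}\,v(k+1)\;&\le\;(c-\a(k+1))\,u(k)+\a(k+1)\,u(k-1)\;=\;v(k)-\delta,\\
r\,v(k-1)\;&\le\;(c-\a(k-1))\,u(k)+\a(k-1)\,u(k-1)\;=\;v(k)+\delta.
\end{align*}
Both left-hand sides are positive, and multiplying gives $v(k-1)\,v(k+1)\le v(k)^2-\delta^2\le v(k)^2$.
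\qed

\begin{Rem}
Up to normalization, the $u_n(k)$ are generalized Stirling numbers. For $b=1-\a$, the ratio $u_n(k)/n!$ is the probability that $n+1$ customers occupy $k+1$ tables in the Chinese restaurant process with parameters $(\a,0)$. Lemma \ref{Limit} is then the known local limit theorem for the number of tables. We refer to Chapter 3 in \cite{Pit} for this model and its Mittag-Leffler limit.
\end{Rem}

\section{Proof of Theorem B}

We first determine the sign of $\rho$, essentially as in \cite{FS}, adding an explicit upper bound on its zero. For $\a<1/3$ we have $\rho(\a)>0$ by the strict log-convexity of $\Ga$. For $\a\in[1/3,1/2]$ we have $1/\Ga(1-3\a)\le0$, so that $\rho(\a)$ is the sum of two non-negative terms, which do not vanish together. For $\a>1/2$, set $\eps=1-\a$ and write $\Ga(1-2\a)^2\rho(\a)=1-R(\a)$. The functional equation and Euler's product for $\Ga$ give
$$R(\a)\;=\;\frac{(3\a-1)(3\a-2)}{(2\a-1)^2}\,\frac{\Ga(2\eps)^2}{\Ga(\eps)\,\Ga(3\eps)}\;=\;\frac3{16}\left(9-\frac1{(2\a-1)^2}\right)\prod_{n\ge1}\left(1-\frac{\eps^2}{(n+2\eps)^2}\right).$$
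Thus $R\le0$ on $(1/2,2/3]$, while on $(2/3,1)$ all factors depending on $\a$ in the last expression are positive and strictly increasing. By convexity, the infinite product is at least
$$1-\sum_{n\ge1}\frac{\eps^2}{(n+2\eps)^2}\;\ge\;1-\int_{1/2}^\infty\frac{\eps^2\,dt}{(t+2\eps)^2}\;=\;1-\frac{2\eps^2}{1+4\eps},$$
whence $R(31/40)\ge\frac{2067}{1936}\times\frac{1439}{1520}>1$. It follows that $\rho$ has a unique zero $\a_*$ in $(0,1)$, that $2/3<\a_*<31/40$, and that $\rho(\a)\ge0$ if and only if $\a\le\a_*$.

The only if part is now clear, since \eqref{Wright} gives $f(0)>0$ and
$$f'(0)^2-f(0)f''(0)\;=\;\rho(\a).$$

\medskip

We turn to the if part. For $\a\le1/2$ it is the case $b=1-\a$ of Theorem A (a), so we suppose $1/2<\a\le\a_*$. By Theorem A (b), the subsets $\{f'>0\}$ and $\{f'<0\}$ of $\rl^+$ are intervals, on each of which
$$w\;=\;f''/f'$$
is non-increasing. The first one contains $0$ because $f'(0)=-1/\Ga(1-2\a)>0$, and the second one is not empty because $f$ is integrable. As the zeroes of $f'$ are isolated, these intervals are $[0,m)$ and $(m,\infty)$ for some $m>0$. By integrability again, $f$ decreases to $0$ on $(m,\infty)$, and so it is positive on $\rl^+$.

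Fix $x\ne m$ in $\rl^+$, and set $\lambda=w(x)$ and $g=f'-\lambda f$. Then
$$f'(x)^2-f(x)f''(x)\;=\;f'(x)\,g(x),\qquad\mbox{and}\qquad g'\;=\;(w-\lambda)f'\quad\mbox{away from $m$.}$$
If $x<m$, then $g'\ge0$ on $[0,x]$ and $\lambda\le w(0)$, so that
$$g(x)\;\ge\;g(0)\;\ge\;f'(0)-w(0)f(0)\;=\;\frac{\rho(\a)}{f'(0)}\;\ge\;0.$$
If $x>m$, then $g'\ge0$ on $[x,\infty)$, so that $g(x)\le g(y)<-\lambda f(y)$ for all $y\ge x$. Letting $y\to\infty$ gives $g(x)\le0$. In both cases $f'(x)g(x)\ge0$. By continuity, $(\log f)''\le0$ on the whole of $\rl^+$.
\qed

\begin{Rem}\label{Why}
(a) The last step is a form of the monotone l'Hospital rule, see e.g. \cite{Pin}, applied to the ratio $f'/f$.

(b) One cannot simply apply Lemma \ref{Step} to the array with $b=1-\a$, which converges to $f$. By \eqref{Newton}, for $\a>1/2$ the inequality $u_n(0)u_n(2)\le u_n(1)^2$ would mean
$$\frac{(1-\a)_n\,(1-3\a)_n}{(1-2\a)_n^2}\;\le\;1.$$
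For $\a=\a_*$ and $n\ge2$, the left-hand side decreases strictly to $R(\a_*)=1$. None of these rows is log-concave, although their limit is.
\end{Rem}

\section{Further remarks}

\subsection{Unimodality}
Theorem A in \cite{FS} states that $W_\beta$ is unimodal on $\rl^+$ for every $\beta\ge0$. This can be read off from \eqref{Rec} with $b=\beta-\a\ge-\a$. We claim that for every $n$ there is an index $t$ such that $u_n(k)\le0$ for $k<t$ and $u_n(k)\ge0$ for $k\ge t$.

The coefficient $n+b-\a k$ is always non-negative for $k\le n-1$. As long as it is negative for $k=n$, induction shows that $t=n$ works for $u_n$ and that $t=n+1$ works for $u_{n+1}$. From then on it is non-negative for all $k\le n$. We then get $u_{n+1}(k)\le0$ for $k<t$ and $u_{n+1}(k)\ge0$ for $k>t$, which proves the claim. By Lemma \ref{Limit}, there are no $0<x<y$ with $W_b(x)>0>W_b(y)$. Since $W_\beta'=-W_b$, the function $W_\beta$ is unimodal.

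\subsection{The case $b=0$}
Theorem D (b) (i) in \cite{FS} states that $W_0$ is log-concave for $\a\le4/5$. For $b=0$ all rows are non-negative, and $u_4(0),\ldots,u_4(4)$ are
$$0,\qquad\a(1-\a)(2-\a)(3-\a),\qquad2\a^2(1-\a)(11-7\a),\qquad36\a^3(1-\a),\qquad24\a^4.$$
The log-concavity of this row amounts to $40\a^2-109\a+67\ge0$ and $5\a\le4$, and the second inequality implies the first. Since $n\ge\a(n+1)$ for $n\ge4$ and $\a\le4/5$, the result follows from Lemmas \ref{Limit} and \ref{Step}.

Some restriction on $\a$ is necessary. With $\eps=1-\a$, the reflection formula gives, for $x\in(0,1)$,
$$\frac{W_0(x)}{\eps}\;=\;\sum_{j\ge1}\frac{\Ga(1+\a j)}{j!}\,\frac{\sin(\pi\eps j)}{\pi\eps}\,x^j\;\longrightarrow\;\frac{x}{(1-x)^2}\qquad\mbox{as $\a\to1$,}$$
the terms being dominated by $jx^j$. The limit is strictly log-convex on $(\sqrt2-1,1)$, so $W_0$ is not log-concave when $\a$ is close to $1$. The conjecture in Section 6.4 of the arXiv version of \cite{FS} predicts log-concavity for all $\a$ when $b=0$, and hence has to be modified. A similar breakdown for the elephant random walk was established by Trinas and Valle \cite{TV}.

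\subsection{Generalized entropies}
For $\a\in(0,1)$, Theorem C in \cite{FS} on generalized entropies says, after a change of variable, that $1/F$ is convex on $\rl^+$ if and only if $\a\le\a_*$, where $F(t)=E_\a(-t)$. As in \cite{FS}, this is a consequence of Theorem B and of an expansion at infinity.

If $\a\le\a_*$, then for every $t>0$ the function
$$G(x)\;=\;\frac12\int_x^\infty(y-x)^2\,e^{-ty}f(y)\,dy$$
is log-concave on $\rl^+$, because convolution preserves log-concavity. The inequality $G(0)G''(0)\le G'(0)^2$ reads $F(t)F''(t)\le2F'(t)^2$, which is the required convexity. Conversely, Watson's lemma gives
$$\frac1{F(t)}\,-\,\frac{t}{f(0)}\,+\,\frac{f'(0)}{f(0)^2}\;=\;\frac{\rho(\a)}{f(0)^3\,t}\,+\,O(t^{-2})\qquad\mbox{as $t\to\infty$.}$$
A convex function tending to zero at infinity is non-negative, so the convexity of $1/F$ forces $\rho(\a)\ge0$.

\end{document}
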